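\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,xspace}

\def\push{\texttt{PUSH}\xspace}
\def\pull{\texttt{PULL}\xspace}
\def\ex{\texttt{EXCHANGE}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem_main}{Theorem 1}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{clm}{Claim}

\begin{document}

\title{Sharp Bounds for Algebraic Gossip on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the stopping time of all-to-all algebraic gossip on arbitrary graphs, in most regimes with its leading constant. Let $\tau$ be the largest ratio between the size of a set of nodes and the rate at which messages leave it. For Push and Exchange on any connected graph of size $n$, we prove that the stopping time is $\tau+O(\sqrt{n\tau\log(2+\tau/n)})$ rounds. It is therefore always $\Theta(\tau)$, and it is $(1+o(1))\tau$ whenever it is superlinear. For Pull we find the order of the high probability stopping time on every graph, and the leading constant whenever $\tau\gg n\log n$. These results hold over every finite field, including $\mathbb{F}_2$. Earlier bounds for general graphs lose a constant factor for Exchange and can lose a polynomial factor for Push and Pull. As a consequence, the worst-case stopping times of Push, Pull, and Exchange are asymptotic to $n^2$, $n^2/4$, and $4n^2/27$.
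\end{abstract}

\begin{IEEEkeywords}
Algebraic Gossip, Network Coding, Stopping Time, Cuts, Rumor Spreading.
\end{IEEEkeywords}

\section{Introduction}

Suppose that each of the $n$ nodes of a connected network has a value that all other nodes must learn, and that a message has room for only one value. In \emph{algebraic gossip}, nodes repeatedly call random neighbors, and every message is a random linear combination of what its sender knows. The message goes from the caller (\push), to the caller (\pull), or both ways (\ex). We ask how many rounds pass until every node can decode.

Deb, M\'edard, and Choute \cite{DMC} introduced the protocol and proved a linear bound on the complete graph. Mosk-Aoyama and Shah \cite{MS} treated general graphs by means of conductance. Borokhovich, Avin, and Lotker \cite{BAL} proved that $O(\Delta n)$ rounds suffice on any graph of maximum degree $\Delta$. They showed that this order is attained in the worst case, and asked which property of a given network determines the stopping time. For $k$ values and diameter $D$, their bound was extended to $O(\Delta(k+\log n+D))$ by Avin \emph{et al.} \cite{ABCL}, and then to $O(\min\{n,\Delta D\}+\Delta(k+\log n))$ by Haeupler \cite{H12}.

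The work closest to ours is Haeupler's projection analysis \cite{H16}. In the asynchronous model it gives $O(n/\gamma)$ rounds, where $\gamma$ is the smallest rate at which messages leave a set of nodes. There is a matching lower bound when a constant fraction of the values start behind a minimum cut. With one value per node, this settles the order of magnitude for \ex, whose cuts are symmetric. It does not do so for \push or \pull, and it does not give the leading constant for any of the three algorithms.

Leading constants have been studied on the complete graph \cite{H16,KN}, and on a fixed network as the number of values tends to infinity \cite{LMKE,DDHE}. In our problem the network is arbitrary and grows as fast as the number of values. Over large fields, random coding is known to finish as early as the realized calls allow \cite{HKM}, but that result does not say when this happens. Recently, Emdin \emph{et al.} \cite{EGP} expressed the optimal time of centralized coded broadcast through time-expanded cuts, in a model where every edge is used in every round.

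\subsection*{Overview of Our Results}

For a nonempty proper set of nodes $S$, let $c(S)$ be the expected number of messages that leave $S$ in one round, and put
\[
\tau=\max_S\frac{|S|}{c(S)},\qquad \gamma=\min_S c(S).
\]
At least $|S|$ messages have to leave $S$, so $\tau$ is a lower bound on the expected stopping time. Our main result is that algebraic gossip essentially attains it. Let $R$ be the stopping time in rounds, and let $\hat R$ be the first time by which the protocol has stopped with probability at least $1-\frac1n$.

\begin{theorem}\label{thm:main}
The following hold, with absolute implied constants, for every connected graph of size $n\ge2$ with one value per node, every field size $q\ge2$, and both the synchronous and the asynchronous time models.
\begin{itemize}
\item[(a)] For \push and \ex, $\E|R-\tau|$ and $|\hat R-\tau|$ are
\[
O\Big(\sqrt{n\tau\log(2+\tau/n)}\Big),
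\]
and both $\E[R]$ and $\hat R$ are $\Theta(\tau)$.
\item[(b)] For \pull, $\E|R-\tau|$ and $|\hat R-\tau|$ are
\[
O\big(\sqrt{n\tau\log n}+n\log n\big),
\]
and $\hat R=\Theta(\tau+\gamma^{-1}\log n)$.
\end{itemize}
\end{theorem}

Since $\tau\le n/\gamma\le\Delta n$, the theorem recovers the orders $O(\Delta n)$ of \cite{BAL} and $O(n/\gamma)$ of \cite{H16} for uniform gossip. It goes beyond them in two ways. It gives the correct order of $\hat R$ for \push and \pull on every graph, and this can be smaller than $n/\gamma$ by a factor of $\sqrt n$ and $n/\log n$, respectively. It also gives the leading constant: $R/\tau\to1$ in probability whenever $\tau/n\to\infty$ (for \pull, whenever $\tau/(n\log n)\to\infty$).

Two corollaries follow from the proof. Corollary \ref{cor:worst} replaces $O(\Delta n)$ by the asymptotically exact worst case for every growing $\Delta$. For \ex this is $\Delta n/2$ when $\Delta=o(n)$, and $4n^2/27$ over all graphs. Corollary \ref{cor:linear} gives the leading constant for many graphs on which the stopping time is linear.

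The second contribution is the method. We show that a coded message is at least as useful as one that delivers the sender's entire knowledge with probability $\eps$ and delivers nothing otherwise. Projection analysis corresponds to $\eps=1-1/q$. We prove the comparison for small $\eps$ as well, and its loss vanishes as $\eps\to0$.

Third, we consider any placement of $k\le n$ values. For nodes with Poisson clocks, Theorem \ref{thm:flood} determines $\hat R$ within a factor of $12$ in terms of flooding without coding. For a single source, it is a converse to the reduction of \cite{H16}.

Section \ref{sec:model} fixes the model. Section \ref{sec:edge} develops the method and illustrates it on one edge. Section \ref{sec:general} proves Theorem \ref{thm:main} and its corollaries, Section \ref{sec:flood} treats general placements, and Section \ref{sec:concl} lists open questions. The longer proofs are in the appendix.

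\section{Preliminaries and Models}\label{sec:model}

\subsection{Network and Time Model}

We use the models of \cite{BAL}. The network is a simple connected undirected graph $G=(V,E)$ with $n\ge2$ nodes, degrees $d_v$, and maximum degree $\Delta$. Time advances in \emph{steps}, each lasting $h$ rounds.
\begin{itemize}
\item \textbf{Asynchronous time model.} In each step one uniformly random node makes a call, and $h=1/n$.
\item \textbf{Synchronous time model.} In each step every node makes a call, and $h=1$.
\end{itemize}
A message depends only on what its sender knew at the start of the step.

\subsection{Gossip Algorithms}

A caller picks a uniformly random neighbor, independently of everything else. For adjacent $u,w$, the expected number of messages from $u$ to $w$ per round is
\[
c_{uw}=\frac{\alpha}{d_u}+\frac{\beta}{d_w},
\]
where $(\alpha,\beta)$ is $(1,0)$ for \push, $(0,1)$ for \pull, and $(1,1)$ for \ex. For non-adjacent nodes $c_{uw}=0$.

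A message \emph{leaves} $S$ if its sender is in $S$ and its receiver is not. The \emph{rate} of $S$ is $c(S)=\sum_{u\in S,\,w\notin S}c_{uw}$. Each call produces at most one message that leaves $S$, and the expected number of such messages in a step is $hc(S)$.

\subsection{Algebraic Gossip}

There are $k$ values, $1\le k\le n$, each initially held by exactly one node. Let $k(S)$ be the number held in $S$. In the \emph{all-to-all} case, $k=n$ and $k(S)=|S|$.

After $m$ steps, the coefficient vectors known to node $v$ span a subspace $Y_v(m)\subseteq\mathbb{F}_q^k$. Initially it is spanned by the unit vectors of the values that $v$ holds. Every message is formed with fresh uniform coefficients, so it is a uniform vector of the sender's subspace. The receiver adds it to its own span. A node can decode once its subspace is $\mathbb{F}_q^k$.

\begin{dfn}[Deficiency]
For $S\subsetneq V$, let
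\[
X_S(m)=\codim\sum_{w\notin S}Y_w(m).
\]
\end{dfn}

We have $X_S(0)=k(S)$, $X_\emptyset=0$, and $X_S\le X_{S'}$ for $S\subseteq S'$. Only a message that leaves $S$ can change $X_S$, and it lowers $X_S$ by at most one. Node $v$ can decode exactly when $X_{V\setminus\{v\}}=0$.

\subsection{The Gossip Stopping Problem}

\begin{dfn}[Stopping times]
$R$ is $h$ times the number of steps until all nodes can decode, and
$\hat R=\min\{t:\Pr(R\le t)\ge1-\frac1n\}$.
\end{dfn}

\begin{dfn}[Cut parameters]
With $S$ ranging over the proper subsets of $V$ that have $k(S)\ge1$, let
\[
\tau=\max_S\frac{k(S)}{c(S)},\qquad\gamma=\min_Sc(S).
\]
A \emph{bond} is a set $S$ such that $S$ and $V\setminus S$ are both nonempty and both induce connected subgraphs. The \emph{latency} $L$ is the maximum of $\sum_i1/c(S_i)$ over all chains of bonds $S_1\subsetneq S_2\subsetneq\cdots$.
\end{dfn}

In the all-to-all case, $\tau$ and $\gamma$ are the quantities of the Introduction. Evaluating $k(S)/c(S)$ at a set of rate $\gamma$ shows that $\gamma\tau\ge1$.

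\section{Sharp Bound on an Edge via Deficiencies}\label{sec:edge}

We first derive a recursion for the deficiencies and solve it on a single edge, where it is easy to see why no constant factor is lost. Fix
\[
0<\eps\le\tfrac12,\qquad Q=\frac1{1-\eps}.
\]
Then $Q\le q$ and $\eps\le\ln Q\le\eps/(1-\eps)$.

\begin{lemma}\label{lem:one}
Let $Y,W$ be subspaces of $\mathbb{F}_q^k$, and let $x$ be uniform in $Y$. Then
\[
\E\,Q^{\codim(W+\langle x\rangle)}\le(1-\eps)Q^{\codim W}+\eps\,Q^{\codim(W+Y)}.
\]
\end{lemma}

\begin{proof}
Let $j=\dim(W+Y)-\dim W$, so that $\Pr(x\in W)=q^{-j}$. After division by $Q^{\codim W}$, the left side is
\[
q^{-j}+(1-q^{-j})(1-\eps)=1-\eps+\eps q^{-j},
\]
and the right side is $1-\eps+\eps Q^{-j}$. Now use $Q\le q$.
\end{proof}

For the analysis only, \emph{mark} each message independently with probability $\eps$. The probability that no marked message leaves $S$ in a given step is $1-\eps c(S)/n$ in the asynchronous model. In the synchronous model it is $\prod_u(1-\eps p_u)$, where $p_u$ is the probability that the call of $u$ produces a message leaving $S$, and $\sum_up_u=c(S)$. In both models,
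\begin{equation}\label{eq:none}
\Pr(\text{no marked message leaves }S)\le e^{-\eps hc(S)}.
\end{equation}
Let $S^-$ be the random set obtained from $S$ by deleting the senders of all marked messages that leave $S$ in one step. Put
\[
f_m(S)=\E\,Q^{X_S(m)}.
\]

\begin{lemma}\label{lem:rec}
For all $S\subsetneq V$ and $m\ge0$, we have $f_{m+1}(S)\le\E f_m(S^-)$.
\end{lemma}

\begin{proof}
Condition on the subspaces after $m$ steps and on the calls of step $m+1$. Let $W=\sum_{w\notin S}Y_w(m)$. The messages $x_1,\dots,x_r$ that leave $S$ are independent, and $x_i$ is uniform in the subspace $Y_{u_i}(m)$ of its sender $u_i$. We have
\[
X_S(m+1)=\codim\big(W+\langle x_1\rangle+\dots+\langle x_r\rangle\big).
\]
For $i=1,\dots,r$ in turn, replace $\langle x_i\rangle$ by $Y_{u_i}(m)$ if that message is marked, and by $\{0\}$ if it is not. Lemma \ref{lem:one}, applied conditionally on the other summands, shows that no replacement decreases the expectation of $Q^{\codim}$. The final codimension is $X_{S^-}(m)$. Since $S^-$ is independent of the first $m$ steps, averaging gives the lemma.
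\end{proof}

Now let $G$ be a single edge $uw$ with all the values at $u$, and let $S=\{u\}$. (The restriction $k\le n$ plays no role in this section.) Lemma \ref{lem:rec} and \eqref{eq:none} give, for $t=mh$,
\[
f_m(S)-1\le Q^ke^{-\eps c(S)t}\le\exp\Big(\eps\Big(\frac{k}{1-\eps}-c(S)t\Big)\Big).
\]
This becomes small soon after time $k/((1-\eps)c(S))$. Marking slows the process by the factor $\eps$, but the initial exponent $k\ln Q$ shrinks by almost the same factor.

Several ingredients here have earlier sources. With $Q=q$, Lemma \ref{lem:one} is an equality and amounts to the faulty flooding of \cite{H16}, summed over all dual vectors. The probability $1-q^{-j}$ is the reason that small fields achieve capacity in \cite{LMKE}, and ranks of sets of nodes are followed in a fluid approximation in \cite{ZM}. Passing to a smaller base $Q$ is in the spirit of Gallager's fractional moment bound \cite{G}. The closed recursion resembles the duality for $q$-TASEP \cite{BCS}.

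\section{Algebraic Gossip on Arbitrary Graphs}\label{sec:general}

On a general graph the recursion involves exponentially many sets. The next theorem shows that, apart from a logarithmic term, they affect the bound only through the latency. It is proved in Appendix \ref{app:tail}.

\begin{theorem}\label{thm:tail}
For every placement of the values, each of the three algorithms, both time models, every $0<\eps\le\frac12$, and every $y\ge0$, with probability at least $1-e^{-y}$,
\[
R\le\frac{\tau}{(1-\eps)^2}+nh+\frac{L\ln\frac1\eps+\gamma^{-1}\big(\ln\frac{nk}{\eps}+y\big)}{\eps(1-\eps)}.
\]
\end{theorem}

A chain can contain $n-1$ bonds, and a bond can have rate of order $1/n$. Nevertheless the latency is always linear, as we prove in Appendix \ref{app:latency}.

\begin{lemma}\label{lem:latency}
For every connected graph and each of the three algorithms, $L\le6n$.
\end{lemma}

This lemma takes the place of the familiar fact that the degrees along a shortest path sum to at most $3n$, which is used in \cite{ABCL,H12}. A related result is the linear bound on the expected time of single-rumor \pull \cite{ACMW}. One path is not enough for our purpose, because we need the full rate of every cut.

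\begin{theorem_main}[restated]
In the all-to-all case, $\E|R-\tau|$ and $|\hat R-\tau|$ are $O(\sqrt{n\tau\log(2+\tau/n)})$ for \push and \ex, and $O(\sqrt{n\tau\log n}+n\log n)$ for \pull. For the first two algorithms $\E[R]$ and $\hat R$ are $\Theta(\tau)$. For \pull, $\hat R=\Theta(\tau+\gamma^{-1}\log n)$.
\end{theorem_main}

\begin{proof}
We begin with the size of the parameters. Let $|S|=s$. A node $u\in S$ with $b\ge1$ neighbors outside $S$ has $d_u\le s-1+b$, so $b/d_u\ge1/\min\{s,\Delta\}$. Applying the same observation to $V\setminus S$ gives
\begin{equation}\label{eq:cut}
c(S)\ge\frac{\alpha}{\min\{s,\Delta\}}+\frac{\beta}{\min\{n-s,\Delta\}}.
\end{equation}
Also $\sum_vc(V\setminus\{v\})=(\alpha+\beta)n\le2n$, so some set of size $n-1$ has rate at most $2$. Therefore
\begin{equation}\label{eq:range}
\gamma^{-1}\le\Delta<n,\qquad\tfrac{n-1}2\le\tau\le n^2.
\end{equation}

Next come the lower bounds. Let $S$ attain $\tau$. The numbers of messages leaving $S$ in successive steps are i.i.d.\ with mean $hc(S)$, and their sum must reach $|S|$ before the protocol stops. Wald's identity and Markov's inequality give, respectively,
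\begin{equation}\label{eq:lower}
\E[R]\ge\tau,\qquad\hat R\ge(1-\tfrac1n)\tau.
\end{equation}
In particular, $\E|R-\tau|\le2\E[(R-\tau)_+]$ and $\tau-\hat R\le\tau/n\le\gamma^{-1}$.

For the upper bounds we use Theorem \ref{thm:tail}, taking $y=\ln n$ for $\hat R$ and integrating over $y$ for the expectation. Since $(1-\eps)^{-2}\le1+6\eps$, both $\E|R-\tau|$ and $|\hat R-\tau|$ are
\begin{equation}\label{eq:error}
O\Big(\eps\tau+nh+\frac{L\ln(1/\eps)+\gamma^{-1}\ln(n/\eps)}{\eps}\Big).
\end{equation}
Put
\[
\Lambda=n\ln(2+\tau/n)+\gamma^{-1}\ln n,\qquad
\eps=\min\big\{\tfrac12,\sqrt{\Lambda/\tau}\big\}.
\]
As $\Lambda\ge n\ln2$, we have $\ln(1/\eps)\le\ln(2+\tau/n)$. By Lemma \ref{lem:latency} and \eqref{eq:range}, the numerator in \eqref{eq:error} is $O(\Lambda)$. Hence \eqref{eq:error} is
\begin{equation}\label{eq:opt}
O\big(\sqrt{\tau\Lambda}+\Lambda\big).
\end{equation}
Note also that $n\ln(2+\tau/n)=O(\tau)$, by \eqref{eq:range}.

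Consider \push or \ex, and let $S$ have rate $\gamma$. By \eqref{eq:cut}, $|S|\ge1/\gamma$, and so $\tau\ge\gamma^{-2}$. If $\tau\le n^{3/2}$, then $\gamma^{-1}\ln n\le n^{3/4}\ln n=O(n)$. Otherwise $\gamma^{-1}\ln n\le2n\ln(\tau/n)$. In both cases $\Lambda=O(n\ln(2+\tau/n))=O(\tau)$. Together with \eqref{eq:lower} and \eqref{eq:opt}, this proves (a).

For \pull, \eqref{eq:range} gives $\Lambda=O(n\log n)$, which proves the error bound in (b). From \eqref{eq:opt} we also get $\hat R=O(\tau+\Lambda)=O(\tau+\gamma^{-1}\log n)$. It remains to show that $\hat R=\Omega(\gamma^{-1}\log n)$. For $\gamma>\frac12$ this follows from $\hat R=\Omega(n)$. For $\gamma\le\frac12$, take a set of rate $\gamma$. In each step, no message leaves it with probability at least $1-h\gamma\ge4^{-h\gamma}$. Hence $\frac1n\ge\Pr(R>\hat R)\ge4^{-\gamma\hat R}$, as required.
\end{proof}

Two examples show the gap between Theorem \ref{thm:main} and the bound $O(n/\gamma)$. For \pull on the star, $\tau=\gamma^{-1}=n-1$. Thus $\hat R=\Theta(n\log n)$, while $n/\gamma=\Theta(n^2)$. This example also shows that the term $n\log n$ in (b) is needed.

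For \push, join a clique of size $s=\lfloor\sqrt n\rfloor$ by one edge to the end of a path on the remaining nodes. The clique has rate $1/s$, so $n/\gamma=\Omega(n^{3/2})$. A subset $S$ of the clique has $|S|/c(S)\le s^2\le n$, by \eqref{eq:cut}. Any other set either splits the clique or contains a path node with a neighbor outside the set, so its rate is at least $\frac12$. Thus $\tau\le2n$, and the stopping time is linear.

We can now give the exact form of the $O(\Delta n)$ bound.

\begin{corollary}\label{cor:worst}
Let $\Delta=\Delta(n)\le n-1$ tend to infinity. In the all-to-all case, the maximum of $\E[R]$ over connected graphs of size $n$ with degrees at most $\Delta$ is $(1+o(1))\tau^*$, where
\[
\tau^*=\max_{1\le s<n}\ s\Big(\frac{\alpha}{\min\{s,\Delta\}}+\frac{\beta}{\min\{n-s,\Delta\}}\Big)^{-1}.
\]
The same holds for $\hat R$. In particular, the worst cases are asymptotic to the following values.
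\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
 & \push & \pull & \ex\\\hline
$\Delta=o(n)$ & $\Delta n$ & $\Delta n$ & $\Delta n/2$\\\hline
all graphs & $n^2$ & $n^2/4$ & $4n^2/27$\\\hline
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
By \eqref{eq:cut}, every such graph has $\tau\le\tau^*$. Taking $s=\lceil n/2\rceil$ shows that $\tau^*\ge\Delta n/8$. For fixed $\eps$, the terms of \eqref{eq:error} other than $\eps\tau$ are $O(n+\Delta\log n)=o(\tau^*)$. Since $\eps$ is arbitrary, the upper bound follows.

For the lower bound, let $B_j$ be the following rooted tree on $j$ nodes. Take a star whose center is the root and which has $\min\{j,\Delta\}-1$ leaves, and attach any remaining nodes as a path to one leaf. Let $s$ attain $\tau^*$, and join the roots of $B_s$ and $B_{n-s}$ by an edge. The node set of $B_s$ satisfies \eqref{eq:cut} with equality, so $\tau=\tau^*$ and \eqref{eq:lower} applies.

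For the first row of the table, $\tau^*\le\Delta n/(\alpha+\beta)$, and $s=n-\Delta$ attains this asymptotically. For the second row take $\Delta=n-1$. The functions to be maximized are then $s^2$, $s(n-s)$, and $s^2(n-s)/n$.
\end{proof}

The barbell graph of \cite{BAL}, with two equal cliques, has $\tau=n^2/8$ under \ex. It is therefore not the worst case: cliques of sizes $2n/3$ and $n/3$ give $4n^2/27$.

Theorem \ref{thm:tail} can also give the leading constant when $\tau$ is linear. We need one more bound on the latency, proved in Appendix \ref{app:degree}.

\begin{lemma}\label{lem:degree}
For \ex on a graph of minimum degree $\delta$,
$L\le\frac{3n}{\delta}\big(\gamma^{-1}+8+8\ln\delta\big)$, where $\gamma$ is taken in the all-to-all case.
\end{lemma}

\begin{corollary}\label{cor:linear}
In the asynchronous all-to-all case, $\E|R-\tau|$ and $|\hat R-\tau|$ are $o(\tau)$ in each of the following situations.
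\begin{itemize}
\item[(i)] The algorithm is \ex and the minimum degree tends to infinity.
\item[(ii)] The degrees are bounded, and there is a fixed function $b(s)\ge1$, tending to infinity, such that every set of $s\le n/2$ nodes has at least $b(s)$ boundary edges.
\end{itemize}
\end{corollary}

\begin{proof}
Here $nh=1$, so by \eqref{eq:error} it suffices to show that $L+\gamma^{-1}\ln n=o(\tau)$. In (i), $c(S)=c(V\setminus S)$, and hence $\tau\ge n/(2\gamma)$. Lemma \ref{lem:degree} and \eqref{eq:range} give $L=O(\tau\log\delta/\delta)$, and $\gamma^{-1}\ln n\le2\tau(\ln n)/n$. In (ii), $\gamma^{-1}\le\Delta$ and $L\le2\Delta\sum_{s\le n/2}1/b(s)=o(n)$.
\end{proof}

For instance, under \ex the complete graph, the hypercube, and the square torus all have $\gamma=2$ and $\tau=(n-1)/2$. On each of them the asynchronous protocol takes $(\frac12+o(1))n$ rounds, even over $\mathbb{F}_2$.

Some hypothesis is needed for $\tau$ to be the leading term, as the following claim shows. Its proof is in Appendix \ref{app:path}.

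\begin{clm}\label{clm:path}
For synchronous all-to-all \ex on a path, $\hat R\ge1.1\,\tau$ for all large $n$.
\end{clm}

\section{Flooding Determines the Stopping Time for Every Placement}\label{sec:flood}

When there are few values, cut rates alone cannot determine the stopping time, as one value on a long path shows. In this section we prove that the comparison of Lemma \ref{lem:one} still loses only a constant factor. We use the continuous form of the asynchronous model, in which each node calls at the times of its own rate $1$ Poisson process.

In \emph{flooding}, the calls are the same, but a message carries all the values that its sender knows. Let $U_S(t)$ be the number of values that no node outside $S$ knows at time $t$ under flooding, and let
\[
\Psi_S(t)=\log_2\E\,2^{U_S(t)}.
\]
Let $t^*$ be the first time at which $\Psi_{V\setminus\{v\}}(t)\le n^{-2}$ for all $v$.

\begin{theorem}\label{thm:flood}
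With Poisson clocks, for every graph, algorithm, field, and placement, and all $S\subsetneq V$ and $t\ge0$,
\begin{equation}\label{eq:sandwich}
\Psi_S(t\ln4)\le\E[X_S(t)]\le\Psi_S(t/2).
\end{equation}
Moreover, $t^*/6\le\hat R\le2t^*$.
\end{theorem}

\begin{proof}
For $u\in S$, write $S-u=S\setminus\{u\}$ and $c_S(u)=\sum_{w\notin S}c_{uw}$. We use the following comparison. Let $g$ be nondecreasing. Let $a_S$ and $b_S$ be differentiable functions of $t$ with $a_\emptyset=b_\emptyset$, $a_S(0)=b_S(0)$, and
\begin{align*}
a_S'&\le-\textstyle\sum_{u\in S}c_S(u)\,g(a_S-a_{S-u}),\\
b_S'&\ge-\textstyle\sum_{u\in S}c_S(u)\,g(b_S-b_{S-u}).
\end{align*}
Then $a_S\le b_S$ for all $S$. Indeed, by induction on $|S|$ we have $a_{S-u}\le b_{S-u}$, so $a_S'\le b_S'$ whenever $a_S>b_S$. Thus $a_S-b_S$ cannot become positive.

Let $\phi_S=\E\,2^{U_S}$. A flooding message from $u$ that leaves $S$ turns $U_S$ into $U_{S-u}$, and no other message changes $U_S$. Hence
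\begin{equation}\label{eq:ode}
\phi_S'=-\textstyle\sum_{u\in S}c_S(u)(\phi_S-\phi_{S-u}).
\end{equation}
By Lemma \ref{lem:one} with $\eps=\frac12$, the comparison applies to $g(z)=z/2$, $a_S(t)=\E\,2^{X_S(t)}$, and $b_S(t)=\phi_S(t/2)$. Jensen's inequality now gives the upper bound in \eqref{eq:sandwich}.

For the lower bound take $g(z)=\min\{1,z\}$, $a_S(t)=\Psi_S(t\ln4)$, and $b_S(t)=\E[X_S(t)]$. A coded message from $u$ that leaves $S$ lowers $X_S$ by at most $g(X_S-X_{S-u})$. Since $g$ is concave, the inequality for $b_S'$ holds. By \eqref{eq:ode},
\[
a_S'=-\textstyle\sum_{u\in S}c_S(u)\cdot2\big(1-2^{-(a_S-a_{S-u})}\big).
\]
Here $a_S\ge a_{S-u}$, and $2(1-2^{-z})\ge g(z)$ for $z\ge0$. So the inequality for $a_S'$ holds as well, and \eqref{eq:sandwich} is proved.

By \eqref{eq:sandwich}, each node is unable to decode at time $2t^*$ with probability at most $n^{-2}$. A union bound gives $\hat R\le2t^*$.

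Finally, fix $v$, let $S=V\setminus\{v\}$, and put $t_1=\hat R\ln4$. Since $\E[X_S(\hat R)]\le k/n\le1$, \eqref{eq:sandwich} gives $\E\,2^{U_S(t_1)}\le2$. With the same calls we have $U_S\le X_S$, so $\Pr(U_S(t_1)>0)\le1/n$. Restarting flooding from the initial placement can only lose information. Hence $U_S(4t_1)$ is at most the minimum of four independent copies $U^1,\dots,U^4$ of $U_S(t_1)$, and
\[
\E\,2^{U_S(4t_1)}-1\le\E\big[2^{U^1}-1\big]\prod_{i=2}^4\Pr(U^i>0)\le n^{-3}.
\]
It follows that $\Psi_S(4t_1)\le n^{-3}/\ln2\le n^{-2}$, so $t^*\le4t_1\le6\hat R$.
\end{proof}

If all values start at one node, then $U_S\in\{0,k\}$. The theorem then says that spreading $k$ values takes, up to a constant factor, as long as delivering one rumor to each node with failure probability $2^{-k}n^{-2}$. That this time suffices is essentially the reduction of \cite{H16}. The new part is that it is necessary on every graph.

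\section{Conclusions}\label{sec:concl}

The cut ratio $\tau$ answers the question of \cite{BAL} for all three gossip algorithms. Together with a coupon collector term for \pull, it gives the order of $\hat R$ on every graph. It also gives the leading constant once $\tau\gg n$, or $\tau\gg n\log n$ for \pull. In that range, enlarging the field beyond $\mathbb{F}_2$ changes only lower order terms.

Some questions remain. We do not know the leading constant in general when $\tau=\Theta(n)$, and by Claim \ref{clm:path} it is not always given by $\tau$. We do not claim that the square-root error terms are optimal. For \pull with $\tau=o(\gamma^{-1}\log n)$, we have determined the order of $\hat R$ but not that of $\E[R]$.

\appendix

\subsection{Proof of Theorem \ref{thm:tail}}\label{app:tail}

We construct an explicit upper bound for the recursion of Lemma \ref{lem:rec}, with one factor for each connected component of $S$.

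Call $S\subsetneq V$ \emph{admissible} if $V\setminus S$ is connected, and let $\mathcal C(S)$ be the set of components of the subgraph induced by $S$. An admissible set has three properties.
\begin{itemize}
\item Each $C\in\mathcal C(S)$ is a bond, because every other component has an edge to the connected set $V\setminus S$.
\item A message that leaves a component also leaves $S$. So the rate of a union of components is the sum of their rates.
\item $S^-$ is admissible, because every deleted node has a neighbor in $V\setminus S$.
\end{itemize}

Put
\[
\nu=\eps(1-\eps)\gamma,\qquad M=\frac{\ln(1/\eps)}{\eps(1-\eps)},\qquad\lambda(C)=h+\frac M{c(C)}.
\]
For a bond $C$, let $\ell(C)$ be the maximum of $\sum_i\lambda(C_i)$ over chains of bonds $C=C_1\supsetneq C_2\supsetneq\cdots$. Then
\begin{equation}\label{eq:ell}
\ell(C)\le(n-1)h+ML,\qquad\ell(C')\le\ell(C)-\lambda(C)
\end{equation}
for every bond $C'\subsetneq C$. Define
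\begin{align*}
p(C)&=k(C)/(\gamma\tau),\\
w_m(C)&=Q^{\gamma\tau}e^{-\nu(mh-\ell(C))},\\
F_m(C)&=\big(1+w_m(C)\big)^{p(C)},\\
F_m^-(C)&=\big(1+w_m(C)e^{-\nu\lambda(C)}\big)^{p(C)},\\
\sigma_C&=e^{-\eps hc(C)}.
\end{align*}

\begin{clm}\label{clm:step}
For every bond $C$ and every $m\ge0$,
\[
\sigma_CF_m(C)+(1-\sigma_C)F_m^-(C)\le F_{m+1}(C).
\]
\end{clm}

\begin{proof}
If $k(C)=0$, both sides equal $1$. Otherwise let $r=c(C)/\gamma$. The definitions of $\gamma$ and $\tau$ give $r\ge1$ and $0<p(C)\le r$. We omit $C$ from the notation.

Let $Z$ equal $1$ with probability $\sigma$, and $e^{-\nu\lambda}$ otherwise. The left side of the claim is $\E[(1+w_mZ)^p]$. By the choice of $\nu$ and $M$,
\[
e^{-\nu hr}=\sigma^{1-\eps},\qquad e^{-\nu\lambda r}=\eps\sigma^{1-\eps}.
\]
Concavity gives $\sigma^\eps\le1-\eps(1-\sigma)$, and therefore
\[
\E[Z^r]=\sigma^{1-\eps}\big(\sigma^\eps+\eps(1-\sigma)\big)\le e^{-\nu hr}.
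\]
We apply the power mean inequality (as $p\le r$) and then Minkowski's inequality (as $r\ge1$):
\begin{align*}
\E[(1+w_mZ)^p]^{1/p}&\le\E[(1+w_mZ)^r]^{1/r}\\
&\le1+w_m\E[Z^r]^{1/r}\\
&\le1+w_me^{-\nu h}=1+w_{m+1}.\qedhere
\end{align*}
\end{proof}

\begin{clm}\label{clm:product}
For every admissible $S$ and every $m\ge0$,
\[
f_m(S)\le\prod_{C\in\mathcal C(S)}F_m(C).
\]
\end{clm}

\begin{proof}
We use induction on $m$. Since $w_0(C)\ge Q^{\gamma\tau}$, we have $F_0(C)\ge Q^{k(C)}$. This settles the case $m=0$.

For the induction step, let $I_C$ be the indicator that no marked message leaves the component $C$. If $I_C=1$, then $C$ is also a component of $S^-$. If $I_C=0$, the components $C'$ of $S^-$ inside $C$ are bonds properly contained in $C$. By \eqref{eq:ell} they satisfy $w_m(C')\le w_m(C)e^{-\nu\lambda(C)}$, and their exponents $p(C')$ sum to at most $p(C)$. The product of their factors $F_m(C')$ is thus at most $F_m^-(C)$. Lemma \ref{lem:rec} and the induction hypothesis give
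\[
f_{m+1}(S)\le\E\prod_{C\in\mathcal C(S)}\Big(F_m^-(C)+I_C\big(F_m(C)-F_m^-(C)\big)\Big).
\]
The indicators need not be independent. However, applying \eqref{eq:none} to the union of any family $\mathcal F\subseteq\mathcal C(S)$ shows that
\[
\E\prod_{C\in\mathcal F}I_C\le\prod_{C\in\mathcal F}\sigma_C.
\]
When the product over $\mathcal C(S)$ is expanded in the variables $I_C$, all its coefficients are nonnegative. So replacing each $I_C$ by $\sigma_C$ gives an upper bound. By Claim \ref{clm:step}, the resulting factor for $C$ is at most $F_{m+1}(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
The bound in the theorem is
\[
t=\frac{\tau}{(1-\eps)^2}+nh+ML+\frac{\ln(nk/\eps)+y}{\nu}.
\]
Let $m=\lfloor t/h\rfloor$, so that $mh\ge t-h$. Since $\gamma\tau\ln Q\le\nu\tau/(1-\eps)^2$, it follows from \eqref{eq:ell} that every bond satisfies
\[
w_m(C)\le\frac{\eps e^{-y}}{nk}.
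\]
Fix a node $v$. The set $S=V\setminus\{v\}$ is admissible. Using $\eps\le\ln Q$, Jensen's inequality, Claim \ref{clm:product}, and $\gamma\tau\ge1$, we get
\[
\eps\,\E[X_S(m)]\le\ln f_m(S)\le\sum_{C\in\mathcal C(S)}p(C)w_m(C)\le\frac{\eps e^{-y}}n.
\]
So $v$ is unable to decode after $m$ steps with probability at most $e^{-y}/n$. A union bound over $v$ completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:latency}}\label{app:latency}

\textbf{Lemma \ref{lem:latency}} (restated): \textit{For every connected graph and each of the three algorithms, $L\le6n$.}

\begin{proof}
The rate of a set under \ex is at least its rate under \push. The rate of $S$ under \pull equals the rate of $V\setminus S$ under \push, and taking complements maps chains of bonds to chains of bonds. It is therefore enough to treat \push.

Fix a chain of bonds. It has fewer than $n$ members, so those of rate above $\frac14$ contribute less than $4n$. Let $S_1\subsetneq\dots\subsetneq S_m$ be the others, and put $S_0=\emptyset$ and $S_{m+1}=V$. The \emph{blocks} $A_i=S_i\setminus S_{i-1}$, $1\le i\le m+1$, partition $V$.

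For $i\le m$, let $e_i$ be the number of edges between $A_i$ and $V\setminus S_i$. These two nonempty sets partition the connected set $V\setminus S_{i-1}$, so $e_i\ge1$. Among the endpoints of these edges in $A_i$, let $u_i$ have the largest degree, and call that degree $D_i$. Then $e_i/D_i\le c(S_i)\le\frac14$, which gives
\[
\frac1{c(S_i)}\le D_i,\qquad e_i\le\frac{D_i}4.
\]
The node $u_i$ has fewer than $|A_i|$ neighbors in its own block. There are exactly $\sum_ie_i$ edges between different blocks, and each is incident to at most two of the nodes $u_i$. Hence
\[
\sum_iD_i\le n+2\sum_ie_i\le n+\frac12\sum_iD_i.
\]
So $\sum_i1/c(S_i)\le\sum_iD_i\le2n$, and the whole chain contributes at most $6n$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:degree}}\label{app:degree}

\textbf{Lemma \ref{lem:degree}} (restated): \textit{For all-to-all \ex on a graph of minimum degree $\delta$, $L\le\frac{3n}{\delta}(\gamma^{-1}+8+8\ln\delta)$.}

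\begin{proof}
Divide the sizes $1,\dots,n-1$ into at most $3n/\delta$ intervals, each containing at most $\lceil\delta/2\rceil$ integers. Group the members of a chain according to these intervals.

Let $S\subsetneq S'$ lie in one group, and let $j=|S'\setminus S|<\delta/2$. Each $u\in S'\setminus S$ has at least $d_u/2$ neighbors outside $S'\setminus S$. An edge from $u$ to $S$ adds at least $1/d_u$ to $c(S)$, and an edge from $u$ to $V\setminus S'$ adds at least $1/d_u$ to $c(S')$. Hence $c(S)+c(S')\ge j/2$.

Choose a member of smallest rate in the group. It contributes at most $1/\gamma$. A member whose size differs from its size by $j\ge1$ has rate at least $j/4$, and each $j$ occurs at most twice. So the group contributes at most $\gamma^{-1}+8(1+\ln\delta)$.
\end{proof}

\subsection{Proof of Claim \ref{clm:path}}\label{app:path}

\textbf{Claim \ref{clm:path}} (restated): \textit{For synchronous all-to-all \ex on a path, $\hat R\ge1.1\,\tau$ for all large $n$.}

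\begin{proof}
Number the nodes $1,\dots,n$ along the path, and let $S_i=\{1,\dots,i\}$. Every cut has rate at least $1$, so $\tau\le n$. Put $r=\lfloor n/9\rfloor$ and $t=\lfloor1.1n\rfloor$.

We follow $X_{S_i}$ for a pointer $i$ that starts at $n-3-r$. Suppose that in some round the nodes $i$ and $i+1$ call each other, and $i+2$ calls $i+3$. This has probability $\frac18$. If the pointer has moved fewer than $r$ times, we then advance it by one before the messages of that round are delivered. Advancing does not decrease $X_{S_i}$.

In every round, the expected number of messages that leave the set at the old pointer position is $1$. In a round with a move, two messages leave the old set and none leaves the new one. The number $N$ of moves in $t$ rounds is distributed as $\min\{r,\mathrm{Bin}(t,\frac18)\}$, so $\E[N]=r-o(n)$. Therefore
\[
\E[X_{S_{n-1}}(t)]\ge(n-3-r)-\big(t-2\E[N]\big)=\frac n{90}-o(n).
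\]
Since $X_{S_{n-1}}\le n$, we get $\Pr(R>t)\ge\frac1{90}-o(1)>\frac1n$ for large $n$. Hence $\hat R\ge t+1\ge1.1\,\tau$.
\end{proof}

\end{document}
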